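\documentclass[11pt, leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{lmodern}
\usepackage{esint}
\usepackage[noadjust]{cite}
\usepackage[parfill]{parskip}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\normalfont(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{taggedx}{Assumption}
\newenvironment{assumption}[1]{\renewcommand\thetaggedx{#1}\taggedx}{\endtaggedx}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\IW}{\mathbb{W}_D}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
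\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\scal}[2]{(#1 \mid #2)}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dom}{\mathcal{D}}

\title[Square roots of elliptic systems in $\L^p$: a short proof]{A short proof of the $\L^p$-estimates for the square root of elliptic systems with mixed boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a second order elliptic system with complex bounded measurable coefficients and mixed boundary conditions on a rough bounded domain. Egert proved that if its semigroup is bounded on $\L^{p_0}$, then its square root is an isomorphism from $\W^{1,p}$ with boundary conditions onto $\L^p$ for $p_0<p<2$, and that this range is sharp. We give a short derivation of this theorem from the Kato estimate in $\L^2$. Both halves of the isomorphism follow from a single $\L^2$ estimate outside a level set of a maximal function. The proof needs no functional calculus or square function on $\L^p$, no Blunck--Kunstmann criterion, no decomposition into localized Sobolev functions, and no interpolation of Sobolev spaces.
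\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}
\label{Sec: Intro}

Let $\Omega \subseteq \R^d$, $d \geq 2$, be a bounded domain. We consider an $(m \times m)$-system
\begin{align*}
 Lu = - \sum_{i,j=1}^d \partial_i(a_{ij} \partial_j u) - \sum_{i=1}^d \partial_i(a_{i0} u) + \sum_{j=1}^d a_{0j} \partial_j u + a_{00}u
\end{align*}
whose complex coefficients are bounded and measurable and satisfy a G\aa rding inequality. The $k$-th component of $u$ vanishes on a closed set $D_k \subseteq \partial \Omega$ and obeys natural boundary conditions elsewhere. The sets $D_k$ and $\Omega$ are Ahlfors regular, and Lipschitz charts are only required near the Neumann boundary. These are Assumptions~\ref{D}, \ref{Omega}, and \ref{N} of Section~\ref{Subsec: Geometry}.

The operator $L$ is maximal accretive in $\L^2(\Omega)^m$. The problem is to find the exponents $p$ for which its square root extends to an isomorphism
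\begin{align}
\label{Eq: Isom}
 L^{1/2}: \IW^{1,p}(\Omega) \longrightarrow \L^p(\Omega)^m,
\end{align}
where $\IW^{1,p}(\Omega)$ is the Sobolev space that incorporates the Dirichlet conditions. Such an isomorphism transports maximal parabolic regularity from Lebesgue spaces to spaces of distributions, which explains its role in quasilinear problems; see \cite{ABHR, E} and the references there.

The case $p=2$ is Kato's square root problem. It was solved on $\R^d$ in \cite{AHLMT}. In the present geometry the solution is due to Egert, Haller-Dintelmann, and Tolksdorf, see \cite[Thm.~3.3, Cor.~3.4]{EHT16} together with \cite[Thm.~4.4]{EHT14}. How these results cover lower order terms is spelled out in \cite[Sec.~3]{E}; see also \cite[Thm.~1.1]{BEH}.

\begin{theorem}[\cite{EHT14, EHT16}]
\label{Thm: Kato}
Under Assumptions~\ref{D}, \ref{N}, and \ref{Omega} one has $\dom(L^{1/2}) = \IW^{1,2}(\Omega)$ and
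\begin{align*}
 \|L^{1/2}u\|_2 \simeq \|u\|_2 + \|\nabla u\|_2 \qquad (u \in \IW^{1,2}(\Omega)).
\end{align*}
The constants depend only on ellipticity, dimensions, and geometry.
\end{theorem}

As in the earlier work on \eqref{Eq: Isom}, we take this $\L^2$ theorem as given. Our subject is the passage to $p<2$. On $\R^d$ it was carried out by Auscher~\cite{A}, after work on the Riesz transform by Blunck--Kunstmann~\cite{BK, BK2} and Hofmann--Martell~\cite{HM}. Real equations with mixed boundary conditions were treated by Auscher, Badr, Haller-Dintelmann, and Rehberg~\cite{ABHR}. For complex systems the answer involves the set
\begin{align*}
 \cJ(L) := \Big\{ p \in (1,\infty) : \sup_{t>0} \|\e^{-tL}\|_{\L^p \to \L^p} < \infty \Big\}.
\end{align*}
We give a new proof of the following result, which is the main theorem of Egert~\cite[Thm.~1.2]{E}.

\begin{theorem}
\label{Thm: Main}
Let Assumptions~\ref{D}, \ref{N}, and \ref{Omega} hold.
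\begin{enumerate}
 \item Let $1 \leq p_0 < p < 2$ and suppose that $K := \sup_{t>0} \|\e^{-tL}\|_{\L^{p_0} \to \L^{p_0}}$ is finite. Then $L^{1/2}$ extends to an isomorphism \eqref{Eq: Isom}. Its norm and the norm of its inverse are bounded in terms of $p_0$, $p$, $K$, ellipticity, dimensions, and geometry.
 \item If $L^{1/2}$ extends to an isomorphism \eqref{Eq: Isom} for some $p \in [1,2)$, then $(p,2) \subseteq \cJ(L)$.
\end{enumerate}
\end{theorem}

Part (i) amounts to the Riesz transform bound $\|u\|_p + \|\nabla u\|_p \lesssim \|L^{1/2}u\|_p$ and the reverse inequality. The proof in \cite{E} treats them separately. The first comes from the weak type criterion of Blunck and Kunstmann. For the second, that criterion is used again to bound the $\mathrm{H}^\infty$-calculus on Lebesgue spaces below $\L^2$, from which a square function estimate is deduced. This is combined with a Calder\'on--Zygmund decomposition in $\IW^{1,p}(\Omega)$ involving three types of cubes, and with the real interpolation theory for these spaces from \cite{ABHR}. Bechtel's extension to more general open sets~\cite{B} follows the same scheme. Obstacle decompositions have recently led to short proofs of Riesz transform bounds for semigroups that are contractive on $\L^1$, see Ouhabaz~\cite{O}, but the systems considered here lack this property in general.

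Our argument is the same for both inequalities. We split the given function as $g+b$, where $b$ vanishes on the set $F$ on which a maximal function $h$ of the data is at most $\alpha$. Theorem~\ref{Thm: Kato} takes care of $g$. Three observations then replace the tools listed above.
\begin{itemize}
 \item We cut $b$ into Whitney pieces with indicator functions. The pieces need neither regularity nor boundary conditions, because only truncations of the integral formula for $L^{\pm 1/2}$ act on them, and these are bounded on $\L^2$. Hence a plain Lipschitz extension from $F$ serves as $g$ in the reverse inequality.
 \item For a piece at scale $r$, the part of the integral formula beyond time $r$ contains the factor $\e^{-r^2L/4}$. This factor turns $\L^q$ information into $\L^2$ information, and then quadratic estimates on $\L^2$ suffice to sum over the scales.
 \item The resulting level set estimate has $\alpha^{-2}\int \min(h,\alpha)^2$ on its right-hand side. Integrating it in $\alpha$ gives the $\L^p$ bound directly.
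\end{itemize}

The individual techniques are not new. Cutting the integral at the size of each cube and summing the large times by a square function is Auscher's idea~\cite{A}. Summation over cubes by duality and Kolmogorov's inequality appears in \cite{BK, HM}. Lipschitz truncation is classical~\cite{AF}. It was used for commutators by C.\,P.~Calder\'on~\cite{C}, and recently for a weak reverse Riesz inequality on metric trees by Baudoin, Chen, and Chen~\cite[Sec.~6.1]{BCC}. That a Hardy inequality can preserve the Dirichlet conditions in the present problem was observed in \cite{ABHR}. We use, and prove, a pointwise version of the type found by Haj\l asz~\cite{Haj} and Kinnunen--Martio~\cite{KM}. The off-diagonal estimates and the proof of (ii) condense arguments from \cite{Davies, Coulhon, A, E}. Our contribution is Proposition~\ref{Prop: Bad} and the resulting common proof of the two inequalities. We do not revisit the other results of \cite{E}.

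Section~\ref{Sec: Notation} fixes the setting and Section~\ref{Sec: OD} contains the semigroup estimates. The bad part is estimated in Section~\ref{Sec: Bad}, the truncation is constructed in Section~\ref{Sec: Truncation}, and Theorem~\ref{Thm: Main} is proved in Section~\ref{Sec: Proof}. Apart from Theorem~\ref{Thm: Kato}, only textbook results are quoted.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and background}
\label{Sec: Notation}

We omit the number of components from the notation for $\L^p$ spaces and write $\scal{\cdot}{\cdot}$ for the inner product of $\L^2(\Omega)$. Functions on $\Omega$ are extended by zero unless another extension is specified. An operator bound $\L^p \to \L^q$ is always meant for functions in $\L^2(\Omega) \cap \L^p(\Omega)$. We write $\dist_E(x)$ for the distance from $x$ to a set $E$. For $1 \leq s \leq 2$ we put
\begin{align*}
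 \gamma_s := \frac{d}{s} - \frac{d}{2}.
\end{align*}
The H\"older conjugate of $s$ is $s'$, and $1/s^* = 1/s - 1/d$ if $s<d$.

Implicit constants may depend on \emph{ellipticity} (the numbers $\lambda, \Lambda$ below), on \emph{dimensions} ($d$ and $m$), on \emph{geometry} (the constants and charts in the three assumptions below), on the exponents involved, and on the constant in a semigroup bound that is being assumed.

For $q \geq 1$ we use the centered maximal function
\begin{align*}
 M_q f(x) := \sup_{r>0} \bigg( \fint_{B(x,r)} |f|^q \bigg)^{1/q} \qquad (x \in \R^d).
\end{align*}
It is lower semicontinuous, and $|f| \leq M_q f$ holds almost everywhere and at every point of continuity of $f$. The operator $M_q$ is of weak type $(q,q)$ and bounded on $\L^p(\R^d)$ for $p>q$, see \cite[Ch.~I]{Stein}. The weak type bound yields Kolmogorov's inequality: for measurable $U \subseteq \R^d$,
\begin{align}
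\label{Eq: Kolmogorov}
 \int_U M_2 \phi \lesssim \int_0^\infty \min\big(|U|, \tau^{-2} \|\phi\|_2^2\big) \, \d \tau = 2 |U|^{1/2} \|\phi\|_2.
\end{align}

\subsection{Geometry}
\label{Subsec: Geometry}

Let $D_1, \ldots, D_m$ be closed subsets of $\partial \Omega$ and let $N := \partial \Omega \setminus \bigcap_k D_k$. The following assumptions are in force throughout.

\begin{assumption}{D}
\label{D}
For each $k$, all $x \in D_k$, and $0<r<1$ we have $\cH^{d-1}(D_k \cap B(x,r)) \simeq r^{d-1}$, where $\cH^{d-1}$ denotes Hausdorff measure. The set $D_k$ may be empty.
\end{assumption}

\begin{assumption}{N}
\label{N}
Each point of $\cl{N}$ has an open neighborhood $O$ with a bi-Lipschitz map $\Phi$ from $O$ onto $(-1,1)^d$ that sends $O \cap \Omega$ onto $(-1,0) \times (-1,1)^{d-1}$ and $O \cap \partial \Omega$ onto $\{0\} \times (-1,1)^{d-1}$.
\end{assumption}

\begin{assumption}{$\Omega$}
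\label{Omega}
For all $x \in \Omega$ and $0<r<1$ we have $|\Omega \cap B(x,r)| \simeq r^d$.
\end{assumption}

The last assumption enters only through Theorem~\ref{Thm: Kato}.

\subsection{Sobolev spaces}
\label{Subsec: Sobolev}

We abbreviate $Su := (u, \nabla u)$. Let $\cC$ consist of the restrictions to $\Omega$ of those $u \in \C_0^\infty(\R^d)^m$ whose $k$-th component $u^{(k)}$ vanishes near $D_k$ for every $k$. For $1 \leq p < \infty$ the space $\IW^{1,p}(\Omega)$ is the closure of $\cC$ in $\W^{1,p}(\Omega)^m$, with norm $\|Su\|_p$. We put $V := \IW^{1,2}(\Omega)$. As $\Omega$ is bounded, $V$ embeds densely into $\IW^{1,p}(\Omega)$ for $p \leq 2$.

Call a function $w: \R^d \to \IC^m$ \emph{admissible} if it is Lipschitz and $w^{(k)} = 0$ on $D_k$ for every $k$.

\begin{lemma}
\label{Lem: Admissible}
\begin{enumerate}
 \item If $w$ is admissible, then $w|_\Omega \in V$. Multiplication by a locally Lipschitz function $\R^d \to \IC$ is bounded on $V$.
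 \item Every $u \in \cC$ has an admissible extension $w$ with compact support such that $\|w\|_{\L^p(\R^d)} \lesssim \|u\|_p$ and $\|Sw\|_{\L^p(\R^d)} \lesssim \|Su\|_p$ for $1 \leq p < \infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $v$ be the real or imaginary part of $w^{(k)}$. The functions $(v-\eps)_+ - (v+\eps)_-$ vanish near $D_k$. They tend to $v$ in $\W^{1,2}(\Omega)$ as $\eps \to 0$, because $\nabla v = 0$ almost everywhere on $\{v=0\}$. Cutting off far from $\Omega$ and mollifying gives $w|_\Omega \in V$. In particular, a locally Lipschitz multiplier maps $\cC$ into $V$, and the second claim follows from the product rule and density.

(ii) Cover $\cl{N}$ by finitely many charts $(O_j, \Phi_j)$. Choose $\eta_j \in \C_0^\infty(O_j)$ such that $\eta_0 := 1 - \sum_j \eta_j$ vanishes near $\cl{N}$. Let $\pi_j: O_j \to O_j$ be the map given in the chart $\Phi_j$ by $(y_1, y') \mapsto (-|y_1|, y')$. It is Lipschitz, fixes $O_j \cap \cl{\Omega}$ pointwise, and is bi-Lipschitz from $O_j \setminus \cl{\Omega}$ onto $O_j \cap \Omega$. Since $\eta_0 u$ vanishes near all of $\partial \Omega$, the function
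\begin{align*}
 w := \ind_\Omega \eta_0 u + \sum_j \eta_j \, (u \circ \pi_j)
\end{align*}
is Lipschitz with compact support. It agrees with $u$ on $\cl{\Omega}$ and is therefore admissible. The bounds follow by a change of variables.
\end{proof}

By (ii), density, and Fatou's lemma, the Gagliardo--Nirenberg and Sobolev inequalities on $\R^d$, see \cite{Nirenberg}, carry over to $v \in V$:
\begin{align}
 \label{Eq: GN1} \|v\|_2 &\lesssim \|Sv\|_2^{\theta} \|v\|_s^{1-\theta} && (1 \leq s < 2, \ \theta = \gamma_s/(1+\gamma_s)), \\
 \label{Eq: GN2} \|v\|_{s'} &\lesssim \|Sv\|_2^{\gamma_s} \|v\|_2^{1-\gamma_s} && (1 < s \leq 2, \ \gamma_s < 1), \\
 \label{Eq: Sobolev} \|v\|_{s^*} &\lesssim \|Sv\|_s && (1 \leq s < 2).
\end{align}

\subsection{The divergence form operator}
\label{Subsec: L}

We collect the coefficients in the matrix $A = (a_{ij})_{0 \leq i,j \leq d}$, whose operator norm is essentially bounded by $\Lambda$, and define
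\begin{align*}
 a(u,v) := \int_\Omega A\, Su \cdot \cl{Sv} \qquad (u,v \in V).
\end{align*}

\begin{assumption}{L}
There is $\lambda > 0$ with $\Re a(u,u) \geq \lambda \|Su\|_2^2$ for all $u \in V$.
\end{assumption}

We let $L$ be the operator in $\L^2(\Omega)^m$ associated with $a$, see \cite[Ch.~VI]{Kato}. It is invertible, $\|\e^{-tL}\|_{\L^2 \to \L^2} \leq \e^{-\lambda t}$, and $L^*$ is an operator of the same kind. The numerical range of $a$ lies in the closure of the sector $\Sigma_\omega := \{z \in \IC \setminus \{0\}: |\arg z| < \omega\}$, where $\cos \omega = \lambda/(2\Lambda)$.

We use the following standard fact, see \cite[Cor.~7.1.17]{Haase}. If an invertible operator $B$ is associated with a closed, densely defined form whose numerical range lies in the closure of a sector of half-angle less than $\nu$, where $\nu < \pi/2$, then
\begin{align}
\label{Eq: Hinfty}
 \|f(B)\|_{\L^2 \to \L^2} \leq 4 \sup_{\Sigma_\nu} |f|
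\end{align}
for all bounded holomorphic functions $f$ on $\Sigma_\nu$. For $B=L$ we fix $\nu := \omega/2 + \pi/4$. Three families of operators will be needed:
\begin{align}
\label{Eq: Families}
 P_t := \e^{-t^2L}, \qquad T_t^0 := t S P_t, \qquad T_t^1 := t^2 L P_t \qquad (t>0).
\end{align}

\subsection{The square root}
\label{Subsec: Root}

To treat both inequalities at once we put
\begin{align*}
 R_0 := S L^{-1/2} \quad \text{on } \dom(R_0) = \L^2(\Omega)^m, \qquad R_1 := L^{1/2} \quad \text{on } \dom(R_1) = V.
\end{align*}
Theorem~\ref{Thm: Kato} says that $\|R_0 u\|_2 \lesssim \|u\|_2$ and $\|R_1 u\|_2 \lesssim \|Su\|_2$. We also put $J_0 := R_0$ and $J_1 := 1$, so that $R_\sigma = J_\sigma L^{\sigma/2}$ with a bounded operator $J_\sigma$. For $\sigma \in \{0,1\}$ and $r>0$ we define the truncations
\begin{align*}
 R_{\sigma,r} := R_\sigma \Theta(r^2 L), \qquad \text{where} \quad \Theta(z) := \frac{2}{\sqrt{\pi}} \int_1^\infty z^{1/2} \e^{-t^2 z} \, \d t.
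\end{align*}

\begin{lemma}
\label{Lem: Root}
Let $\sigma \in \{0,1\}$.
\begin{enumerate}
 \item If $u \in \dom(R_\sigma)$, then $R_{\sigma,\eps} u \to R_\sigma u$ in $\L^2$ as $\eps \to 0$.
 \item If $0 < \eps \leq r$, then
 \begin{align*}
  R_{\sigma,\eps} = \frac{2}{\sqrt{\pi}} \int_\eps^r T_t^\sigma \, \frac{\d t}{t^{1+\sigma}} + R_{\sigma,r}.
 \end{align*}
 \item There is a bounded holomorphic function $\psi$ on $\Sigma_\nu$ such that for all $r>0$ and $\phi \in \L^2(\Omega)^m$,
 \begin{align*}
  r^\sigma R_{\sigma,r} = J_\sigma \big( (1-\sigma) P_r + \psi(r^2L) P_{r/2} \big), \qquad \sum_{j \in \IZ} \|\psi(4^j L)^* \phi\|_2^2 \lesssim \|\phi\|_2^2.
 \end{align*}
 In particular, $\|R_{\sigma,r}\|_{\L^2 \to \L^2} \lesssim r^{-\sigma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z \in \Sigma_\nu$. The integral defining $\Theta$ equals $1$ when it is taken over $(0,\infty)$. Hence $|\Theta(z) - 1| \lesssim |z|^{1/2}$ for $|z| \leq 1$. For $|z| \geq 1$ the inequality $t^2 \geq t$ gives $|\Theta(z)| \lesssim \e^{-\Re z}$. So $\Theta(\eps^2 L) \to 1$ strongly by the convergence lemma \cite[Prop.~5.1.4]{Haase}. As $\Theta(\eps^2L)$ commutes with $L^{1/2}$, this proves (i). For (ii), apply $R_\sigma$ to the identity
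\begin{align*}
 \Theta(\eps^2 L) - \Theta(r^2 L) = \frac{2}{\sqrt{\pi}} \int_\eps^r L^{1/2} P_t \, \d t.
\end{align*}
The formula in (iii) holds with
\begin{align*}
 \psi(z) := \e^{z/4} \big( z^{\sigma/2} \Theta(z) - (1-\sigma) \e^{-z} \big).
\end{align*}
The bounds for $\Theta$ give $|\psi(z)| \lesssim \min(|z|^{1/2}, |z|^{-1/2})$, so $\sum_j |\psi(4^j z)|$ is bounded on $\Sigma_\nu$. By \eqref{Eq: Hinfty}, all finite sums $\sum_j \pm \psi(4^j L)$ are uniformly bounded on $\L^2$. Averaging $\|\sum_j \pm \psi(4^jL)^* \phi\|_2^2$ over the choices of signs yields the quadratic estimate.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Off-diagonal estimates}
\label{Sec: OD}

In this section $T_t$ stands for any of the three families in \eqref{Eq: Families}. We begin with Davies' conjugation argument~\cite{Davies}.

\begin{lemma}
\label{Lem: Davies}
Let $\rho, t > 0$ and let $\varphi: \R^d \to \R$ have Lipschitz constant at most $\rho/t$. Then $\|\e^{\varphi} T_t \e^{-\varphi}\|_{\L^2 \to \L^2} \leq C$, where $C$ depends only on $\rho$ and ellipticity.
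\end{lemma}

\begin{proof}
Multiplication by $\e^{\pm\varphi}$ preserves $V$, and $S(\e^{\pm \varphi} u) = \e^{\pm \varphi}(Su \pm Xu)$ with a multiplication operator $X$ of norm at most $\rho/t$. Put $\kappa := \rho^2(\Lambda + 2\Lambda^2/\lambda)$. Young's inequality gives
\begin{align*}
 |a(\e^{-\varphi}u, \e^{\varphi}u) - a(u,u)| \leq \tfrac{\lambda}{2} \|Su\|_2^2 + \kappa t^{-2} \|u\|_2^2.
\end{align*}
The form $\mathfrak{b}(u,v) := a(\e^{-\varphi}u, \e^{\varphi}v) + 2\kappa t^{-2} \scal{u}{v}$ on $V$ therefore satisfies
\begin{align*}
 \Re \mathfrak{b}(u,u) \geq \tfrac{\lambda}{2} \|Su\|_2^2 + \kappa t^{-2} \|u\|_2^2, \qquad |\mathfrak{b}(u,u)| \leq \tfrac{3\Lambda}{\lambda} \Re \mathfrak{b}(u,u).
\end{align*}
Its operator is $B = \e^{\varphi} L \e^{-\varphi} + 2\kappa t^{-2}$. For $v := \e^{-t^2B} f$ we get $\|v\|_2 + \|t^2 B v\|_2 \lesssim \|f\|_2$ from \eqref{Eq: Hinfty}, and then $t^2\|Sv\|_2^2 \lesssim \Re \scal{t^2Bv}{v} \lesssim \|f\|_2^2$. For the three families, $\e^{\varphi} T_t \e^{-\varphi} f$ is $\e^{2\kappa}$ times $v$, $t(Sv - Xv)$, and $(t^2B - 2\kappa)v$, respectively. The claim follows.
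\end{proof}

\begin{definition}
Let $1 \leq s \leq 2$. We say that $(\mathrm{H}_s)$ holds if $\|P_t\|_{\L^s \to \L^2} \lesssim t^{-\gamma_s}$ for all $t>0$.
\end{definition}

For a cube $Q \subseteq \R^d$ of side length $r$ and $\phi \in \L^2(\R^d)$ we introduce the average with tails
\begin{align*}
 [\phi]_Q := |Q|^{-1/2} \big\| \e^{-\dist_Q/r} \phi \big\|_2.
\end{align*}
For every $x \in Q$ we have $[\phi]_Q^2 \lesssim r^{-d} \int \e^{-2|x-y|/r} |\phi(y)|^2 \, \d y$. Splitting this integral into dyadic annuli, or integrating it over $x \in Q$, we find
\begin{align}
\label{Eq: Tails}
 [\phi]_Q \lesssim \inf_Q M_2 \phi, \qquad \sum_{Q} |Q| \, [\phi]_Q^2 \lesssim \|\phi\|_2^2,
\end{align}
where the sum runs over any family of disjoint cubes of equal size.

\begin{lemma}
\label{Lem: OD}
Let $1 \leq s < q < 2$ and assume $(\mathrm{H}_s)$. Let $Q$ be a cube of side length $r$, let $0<t \leq r$, and let $f, \phi \in \L^2(\Omega)$ with $f=0$ outside $Q$. Then
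\begin{align*}
 |\scal{T_t f}{\phi}| \lesssim \Big(\frac{r}{t}\Big)^{\gamma_q} |Q| \bigg( \fint_Q |f|^q \bigg)^{1/q} [\phi]_Q.
\end{align*}
If $\phi$ vanishes on $\{\dist_Q < r\}$, then the right-hand side can be multiplied by $\e^{-r/t}$.
\end{lemma}

\begin{proof}
Up to a constant factor, $T_t$ equals $T_{t/\sqrt{2}} P_{t/\sqrt{2}}$. Thus $\|T_t\|_{\L^s \to \L^2} \lesssim t^{-\gamma_s}$ by Lemma~\ref{Lem: Davies} with $\varphi=0$. Write $1/q = (1-\theta)/s + \theta/2$ and put $\varphi := \dist_Q/(\theta t)$, which is bounded on $\Omega$. The analytic family $\e^{z\varphi} T_t \e^{-z\varphi}$ has $\L^s \to \L^2$ norm $\lesssim t^{-\gamma_s}$ on the line $\Re z = 0$. By Lemma~\ref{Lem: Davies} it has $\L^2 \to \L^2$ norm $\lesssim 1$ on the line $\Re z = 1$. Stein's interpolation theorem~\cite{SteinInt} bounds its $\L^q \to \L^2$ norm at $z = \theta$ by a multiple of $t^{-(1-\theta)\gamma_s} = t^{-\gamma_q}$. Since $\varphi = 0$ on $Q$, we obtain
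\begin{align*}
 |\scal{T_t f}{\phi}| \lesssim t^{-\gamma_q} \|f\|_q \big\| \e^{-\dist_Q/t} \phi \big\|_2.
\end{align*}
The first claim follows because $t \leq r$. For the second, note that $\dist_Q/t \geq \dist_Q/r + r/t - 1$ wherever $\dist_Q \geq r$.
\end{proof}

Up to endpoints, $(\mathrm{H}_s)$ is equivalent to boundedness of the semigroup.

\begin{lemma}
\label{Lem: Hyper}
Let $1 \leq s < 2$. If the semigroup is uniformly bounded on $\L^s$, then $(\mathrm{H}_s)$ holds. If $(\mathrm{H}_s)$ holds, then $(s,2) \subseteq \cJ(L)$.
\end{lemma}

\begin{proof}
For the first claim we use Coulhon's absorption argument~\cite{Coulhon}. Let $f \in \L^2(\Omega)^m$ and $\mu := \sup_{t>0} t^{\gamma_s} \|P_t f\|_2$. This is finite because the semigroup decays exponentially on $\L^2$. Lemma~\ref{Lem: Davies} gives
\begin{align*}
 \|S P_t f\|_2 \lesssim t^{-1} \|P_{t/\sqrt{2}} f\|_2 \lesssim t^{-1-\gamma_s} \mu.
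\end{align*}
Now \eqref{Eq: GN1} and the assumption yield $\|P_t f\|_2 \lesssim t^{-\gamma_s} \mu^\theta \|f\|_s^{1-\theta}$. Hence $\mu \lesssim \mu^\theta \|f\|_s^{1-\theta}$, and so $\mu \lesssim \|f\|_s$.

For the second claim let $q \in (s,2)$ and $\phi \in \L^{q'}(\Omega)^m$. We split $f$ along a grid of cubes $Q$ of side length $t$. By Lemma~\ref{Lem: OD}, \eqref{Eq: Tails}, and H\"older's inequality,
\begin{align*}
 |\scal{P_t f}{\phi}| \lesssim \sum_Q |Q| \bigg( \fint_Q |f|^q \bigg)^{1/q} \inf_Q M_2 \phi \leq \|f\|_q \|M_2 \phi\|_{q'}.
\end{align*}
Since $q'>2$, the right-hand side is $\lesssim \|f\|_q \|\phi\|_{q'}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An \texorpdfstring{$\L^2$}{L2} bound for the bad part}
\label{Sec: Bad}

The next proposition is the core of the proof. It covers the Riesz transform ($\sigma = 0$) and the square root ($\sigma = 1$) at the same time.

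\begin{proposition}
\label{Prop: Bad}
Let $1 \leq s < q < 2$, assume $(\mathrm{H}_s)$, and let $\sigma \in \{0,1\}$. Let $F \subseteq \R^d$ be a closed set whose complement $U$ has finite measure. Suppose that $b \in \dom(R_\sigma)$ vanishes on $F$, that $b/\dist_F^\sigma \in \L^2(U)$, and that
\begin{align}
\label{Eq: Size}
 \bigg( \fint_{B(y,r)} |b|^q \bigg)^{1/q} \leq r^\sigma \qquad (y \in F, \ r>0).
\end{align}
Then $\|R_\sigma b\|_{\L^2(F \cap \Omega)} \lesssim |U|^{1/2}$.
\end{proposition}

The assumption on $b/\dist_F^\sigma$ only justifies a passage to the limit. The implicit constant does not depend on the norm of this function.

\begin{proof}
Fix $\phi \in \L^2(\Omega)$ with $\|\phi\|_2 \leq 1$ that vanishes on $U$. We have to show $|\scal{R_\sigma b}{\phi}| \lesssim |U|^{1/2}$.

\subsubsection*{Step 1: Splitting into cubes}

Let $\cW$ be a Whitney partition of $U$ into dyadic cubes $Q$ with $\diam Q \leq \dist(Q,F) \leq 4 \diam Q$, see \cite[Ch.~VI, Thm.~1]{Stein}. Denote the side length of $Q$ by $r_Q \in 2^\IZ$ and put $b_Q := \ind_Q b$. Each $Q$ lies in a ball of radius $6 \diam Q$ centered in $F$, so \eqref{Eq: Size} gives
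\begin{align}
\label{Eq: Size Q}
 \bigg( \fint_Q |b|^q \bigg)^{1/q} \lesssim r_Q^\sigma.
\end{align}
For $\eps>0$ let $\cW_\eps$ be the family of cubes in $\cW$ with $r_Q \geq \eps$. It is finite since $|U| < \infty$. The remainder $b^\eps := b - \sum_{Q \in \cW_\eps} b_Q$ vanishes outside $U_\eps := \{0 < \dist_F \leq 5 \sqrt{d}\, \eps\}$. By Lemma~\ref{Lem: Root}(iii) and dominated convergence,
\begin{align*}
 \|R_{\sigma,\eps} b^\eps\|_2 \lesssim \eps^{-\sigma} \|b\|_{\L^2(U_\eps)} \lesssim \|b/\dist_F^\sigma\|_{\L^2(U_\eps)} \longrightarrow 0 \qquad (\eps \to 0).
\end{align*}
Lemma~\ref{Lem: Root}(i) now shows that $\scal{R_\sigma b}{\phi} = \lim_{\eps \to 0} \sum_{Q \in \cW_\eps} \scal{R_{\sigma,\eps} b_Q}{\phi}$. We apply Lemma~\ref{Lem: Root}(ii) with $r = r_Q$ to each term and obtain
\begin{align}
\label{Eq: Split}
 |\scal{R_\sigma b}{\phi}| \lesssim \sum_{Q \in \cW} \bigg( \int_0^{r_Q} |\scal{T_t^\sigma b_Q}{\phi}| \, \frac{\d t}{t^{1+\sigma}} + |\scal{R_{\sigma,r_Q} b_Q}{\phi}| \bigg).
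\end{align}

\subsubsection*{Step 2: One cube}

Fix $Q \in \cW$ and write $r = r_Q$. The set $\{\dist_Q < r\}$ is contained in $U$, so $\phi$ vanishes there. By Lemma~\ref{Lem: OD} and \eqref{Eq: Size Q}, the integral in \eqref{Eq: Split} is at most a constant times
\begin{align*}
 |Q| \, [\phi]_Q \int_0^r \Big(\frac{r}{t}\Big)^{\gamma_q + \sigma} \e^{-r/t} \, \frac{\d t}{t} \lesssim |Q| \, [\phi]_Q.
\end{align*}
For the other term we put $\widetilde{\phi} := J_\sigma^* \phi$, which satisfies $\|\widetilde{\phi}\|_2 \lesssim 1$. Lemma~\ref{Lem: Root}(iii), followed by Lemma~\ref{Lem: OD} with $t=r$ and $t=r/2$ and by \eqref{Eq: Size Q}, gives
\begin{align*}
 |\scal{R_{\sigma,r} b_Q}{\phi}|
 &\leq r^{-\sigma} |\scal{P_r b_Q}{\widetilde{\phi}}| + r^{-\sigma} |\scal{P_{r/2} b_Q}{\psi(r^2L)^* \widetilde{\phi}}| \\
 &\lesssim |Q| \, [\widetilde{\phi}]_Q + |Q| \, [\psi(r^2L)^* \widetilde{\phi}]_Q.
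\end{align*}

\subsubsection*{Step 3: Summation}

The first estimate in \eqref{Eq: Tails} and Kolmogorov's inequality \eqref{Eq: Kolmogorov} yield
\begin{align*}
 \sum_{Q \in \cW} |Q| \big( [\phi]_Q + [\widetilde{\phi}]_Q \big) \lesssim \int_U \big( M_2 \phi + M_2 \widetilde{\phi} \big) \lesssim |U|^{1/2}.
\end{align*}
To the remaining sum we apply the Cauchy--Schwarz inequality, the second estimate in \eqref{Eq: Tails} for each size of cubes, and the quadratic estimate in Lemma~\ref{Lem: Root}(iii):
\begin{align*}
 \sum_{Q \in \cW} |Q| \, [\psi(r_Q^2 L)^* \widetilde{\phi}]_Q
 &\leq |U|^{1/2} \bigg( \sum_{j \in \IZ} \sum_{r_Q = 2^j} |Q| \, [\psi(4^j L)^* \widetilde{\phi}]_Q^2 \bigg)^{1/2} \\
 &\lesssim |U|^{1/2} \bigg( \sum_{j \in \IZ} \|\psi(4^j L)^* \widetilde{\phi}\|_2^2 \bigg)^{1/2} \lesssim |U|^{1/2}.
\end{align*}
In view of \eqref{Eq: Split} the proof is complete.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
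\section{A Lipschitz truncation}
\label{Sec: Truncation}

For $\sigma=1$ we need a splitting that respects the Dirichlet conditions. This is the only place where we use Assumption~\ref{D} directly.

\begin{lemma}
\label{Lem: Truncation}
Let $1<q<\infty$ and $\alpha > 0$, and let $w$ be admissible with compact support. Put $h := M_q(Sw)$ and $F := \{h \leq \alpha\}$. Then $w = g+b$ with admissible functions $g$ and $b$ such that
\begin{enumerate}
 \item $|Sg| \lesssim \min(h,\alpha)$ almost everywhere on $\R^d$,
 \item $b=0$ on $F$, and $\big( \fint_{B(y,r)} |b|^q \big)^{1/q} \lesssim \alpha r$ for all $y \in F$ and $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v$ is Lipschitz and $x \in \R^d$, then $v(x+rz) - v(x) = \int_0^r z \cdot \nabla v(x+\tau z) \, \d \tau$ for almost every $z$ in the unit ball. Minkowski's inequality gives
\begin{align}
\label{Eq: Poincare}
 \bigg( \fint_{B(x,r)} |v - v(x)|^q \bigg)^{1/q} \leq \int_0^r \bigg( \fint_{B(x,\tau)} |\nabla v|^q \bigg)^{1/q} \d \tau \leq r M_q(\nabla v)(x).
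\end{align}
Now fix $k$ and let $v := w^{(k)}$. We show that $v$ is Lipschitz on $F \cup D_k$ with constant $\lesssim \alpha$, and then extend it from this set.

\subsubsection*{Step 1: Two points of $F$}

By continuity, $|v| \leq \alpha$ everywhere on $F$. Let $y \in F$ and $x \in B(y,2r)$. We average the inequality $|v(x) - v(y)| \leq |v - v(x)| + |v - v(y)|$ over $B(x,r) \subseteq B(y,3r)$. Applying \eqref{Eq: Poincare} on each of these two balls, we get
\begin{align}
\label{Eq: Two points}
 |v(x) - v(y)| \lesssim \alpha r + \int_0^r \bigg( \fint_{B(x,\tau)} |\nabla v|^q \bigg)^{1/q} \d \tau.
\end{align}
If also $x \in F$, then the choice $r = |x-y|$ yields $|v(x) - v(y)| \lesssim \alpha |x-y|$.

\subsubsection*{Step 2: A pointwise Hardy inequality}

Suppose $D_k \neq \emptyset$. We claim that $|v(y)| \lesssim \alpha \dist_{D_k}(y)$ for $y \in F$. Put $r := \dist_{D_k}(y)$. The claim is clear if $r=0$ or $r \geq 1/2$, so let $0<r<1/2$. The set $\Delta := D_k \cap B(y,2r)$ contains $D_k \cap B(x_0,r)$, where $x_0 \in D_k$ is a point nearest to $y$. Hence Assumption~\ref{D} gives
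\begin{align*}
 \cH^{d-1}(\Delta) \gtrsim r^{d-1}, \qquad \cH^{d-1}(\Delta \cap B(z,\tau)) \lesssim \tau^{d-1} \qquad (z \in \R^d, \ 0<\tau<r).
\end{align*}
By Fubini's theorem and since $y \in F$, we have for $0<\tau<r$ that
\begin{align*}
 \fint_\Delta \fint_{B(x,\tau)} |\nabla v(z)|^q \, \d z \, \d \cH^{d-1}(x) \lesssim \frac{\tau^{d-1}}{r^{d-1} \tau^d} \int_{B(y,3r)} |\nabla v|^q \lesssim \frac{r}{\tau} \, \alpha^q.
\end{align*}
We average \eqref{Eq: Two points} over $x \in \Delta$, where $v(x) = 0$. Jensen's inequality and $q>1$ give
\begin{align*}
 |v(y)| \lesssim \alpha r + \alpha \int_0^r \Big(\frac{r}{\tau}\Big)^{1/q} \d \tau \lesssim \alpha r.
\end{align*}

\subsubsection*{Step 3: Extension}

By Steps~1 and 2, the restriction of $v$ to $F \cup D_k$ has Lipschitz constant $\lesssim \alpha$, and it is bounded by $\alpha$. We extend its real and imaginary parts to $\R^d$ without increasing their Lipschitz constants~\cite{McShane} and cut them off at the heights $\pm \alpha$. This defines $g^{(k)}$. The resulting function $g$ is admissible, equals $w$ on $F$, and satisfies $|Sg| \lesssim \alpha$. Almost everywhere on $F$ we have $Sg = Sw$ and thus $|Sg| \leq h$. This proves (i).

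The function $b := w - g$ is admissible and vanishes on $F$. Moreover,
\begin{align}
\label{Eq: Gradient b}
 M_q(\nabla b)(y) \leq h(y) + \|\nabla g\|_\infty \lesssim \alpha \qquad (y \in F).
\end{align}
So (ii) follows from \eqref{Eq: Poincare} applied to the components of $b$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Thm: Main}}
\label{Sec: Proof}

\subsection{Proof of (ii)}

We follow the iteration along Sobolev exponents from \cite{A, E}. By assumption $R_0$ is bounded on $\L^p$, and by Theorem~\ref{Thm: Kato} it is bounded on $\L^2$. The Riesz--Thorin theorem and \eqref{Eq: Sobolev} give
\begin{align}
\label{Eq: Gain}
 \|L^{-1/2} f\|_{s^*} \lesssim \|R_0 f\|_s \lesssim \|f\|_s \qquad (p<s<2, \ f \in \L^2(\Omega)^m).
\end{align}
In view of Lemma~\ref{Lem: Hyper} it suffices to prove $(\mathrm{H}_s)$ for all $s \in (p,2]$. We argue by induction on the integer part of $\gamma_s$.

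If $\gamma_s < 1$, then \eqref{Eq: GN2} and Lemma~\ref{Lem: Davies} for $L^*$ give $\|P_t^* \phi\|_{s'} \lesssim t^{-\gamma_s} \|\phi\|_2$. This is the dual form of $(\mathrm{H}_s)$.

If $\gamma_s \geq 1$, then $p < s^* \leq 2$ and $\gamma_{s^*} = \gamma_s - 1$, so $(\mathrm{H}_{s^*})$ holds by the induction hypothesis. We have $\|L^{1/2} P_t\|_{\L^2 \to \L^2} \lesssim t^{-1}$ by \eqref{Eq: Hinfty}. Together with \eqref{Eq: Gain} this yields
\begin{align*}
 \|P_{\sqrt{2}\, t} f\|_2 = \|L^{1/2} P_t \, P_t L^{-1/2} f\|_2 \lesssim t^{-1} t^{-\gamma_{s^*}} \|L^{-1/2} f\|_{s^*} \lesssim t^{-\gamma_s} \|f\|_s,
\end{align*}
which is $(\mathrm{H}_s)$. \hfill $\square$

\subsection{Proof of (i)}

Put $q := (p_0+p)/2$. By Lemma~\ref{Lem: Hyper} we have $(\mathrm{H}_{p_0})$, so Proposition~\ref{Prop: Bad} is available with this $q$. We consider two cases in parallel.
\begin{itemize}
 \item For $\sigma = 0$, let $u \in \L^2(\Omega)^m$ and $h := M_q u$.
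 \item For $\sigma = 1$, let $u \in \cC$ and $h := M_q(Sw)$, where $w$ is the extension of $u$ from Lemma~\ref{Lem: Admissible}(ii).
\end{itemize}
Since $p>q$, we have $\|h\|_p \lesssim \|u\|_p$ in the first case and $\|h\|_p \lesssim \|Su\|_p$ in the second.

Given $\alpha > 0$, the set $F := \{h \leq \alpha\}$ is closed and its complement $U$ has finite measure. We split $u = g+b$. For $\sigma = 0$ we take $g := \ind_F u$ and $b := \ind_U u$, so that $|g| \leq \min(h,\alpha)$ almost everywhere and $M_q b \leq \alpha$ on $F$. For $\sigma = 1$ we restrict the functions from Lemma~\ref{Lem: Truncation} to $\Omega$. They belong to $V$ by Lemma~\ref{Lem: Admissible}(i), and $b/\dist_F$ is bounded on $U$ because $b$ is the restriction of a Lipschitz function that vanishes on $F$.

In both cases Proposition~\ref{Prop: Bad} applies to $b/(C\alpha)$ with a constant $C \simeq 1$. Together with Theorem~\ref{Thm: Kato} for $g$, it gives
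\begin{align*}
 \|R_\sigma g\|_2^2 \lesssim \int_{\R^d} \min(h,\alpha)^2, \qquad \|R_\sigma b\|_{\L^2(F \cap \Omega)}^2 \lesssim \alpha^2 |U| \leq \int_{\R^d} \min(h,\alpha)^2.
\end{align*}
By Chebyshev's inequality on $F \cap \Omega$,
\begin{align*}
 \big| \{x \in \Omega : |R_\sigma u(x)| > \alpha\} \big| \leq |U| + \frac{1}{\alpha^2} \|R_\sigma u\|_{\L^2(F \cap \Omega)}^2 \lesssim \frac{1}{\alpha^2} \int_{\R^d} \min(h,\alpha)^2.
\end{align*}
We multiply by $p\alpha^{p-1}$ and integrate in $\alpha$. As $p<2$, this results in
\begin{align*}
 \|R_\sigma u\|_p^p \lesssim \int_{\R^d} \int_0^\infty \alpha^{p-3} \min(h(x),\alpha)^2 \, \d \alpha \, \d x = \Big( \frac{1}{p} + \frac{1}{2-p} \Big) \|h\|_p^p.
\end{align*}

For $\sigma = 1$ we have obtained $\|L^{1/2}u\|_p \lesssim \|Su\|_p$ for $u \in \cC$. Both sides are continuous on $V$, so the inequality holds for all $u \in V$. The case $\sigma = 0$, applied to $L^{1/2}u$, gives the opposite inequality. Thus
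\begin{align*}
 \|L^{1/2} u\|_p \simeq \|Su\|_p \qquad (u \in V),
\end{align*}
with constants that depend only on $p_0$, $p$, $K$, ellipticity, dimensions, and geometry. Finally, $V$ is dense in $\IW^{1,p}(\Omega)$ and $L^{1/2}V = \L^2(\Omega)^m$ is dense in $\L^p(\Omega)^m$. Hence $L^{1/2}$ extends to an isomorphism between these spaces. \hfill $\square$

\begin{remark}
The upper bound $\|L^{1/2}u\|_p \lesssim \|Su\|_p$ is known to persist for all $p \in (1,2)$ with $p^* > p_0$, compare \cite{A} and \cite[Prop.~8.1]{E}. The proof above gives this as well. Choose $\tilde{q} \in (1,p)$ and $q \in (p_0,2)$ with $q \leq \tilde{q}^*$, and apply Lemma~\ref{Lem: Truncation} with $\tilde{q}$ in place of $q$. By \eqref{Eq: Gradient b} and the Sobolev--Poincar\'e inequality on balls, part (ii) of that lemma also holds with the exponent $q$. The rest of the argument is unchanged.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
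\end{document}
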